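\documentclass[a4paper,DIV=11,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Fr\'echet differentiable drift dependence of transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

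\begin{abstract}
We give a short proof of a theorem of Koltai, Lie and Plonka: the Perron--Frobenius and Koopman operators of a time-inhomogeneous reflected diffusion are Fr\'echet differentiable functions of the drift, in the operator norm on $L^2$. One particular drift preserves Lebesgue measure. Relative to it, each transfer operator factors through multiplication by a Girsanov density, and the It\^o isometry shows that this density is an everywhere convergent power series in the drift. No transition kernel is constructed or estimated. The same argument yields analytic dependence on bounded measurable drifts in the supremum norm.
\end{abstract}

\section{Introduction}

How the statistics of a dynamical system react to a change of its velocity field is a basic question in sensitivity analysis and control. For a diffusion $X^\gamma$ with drift $b+\gamma$, these statistics are encoded in two \emph{transfer operators}. The \emph{Koopman operator} $\cU_t(\gamma)g(x)=\E[g(X^\gamma_t)\mid X^\gamma_0=x]$ propagates observables, and its adjoint, the \emph{Perron--Frobenius operator} $\cP_t(\gamma)$, propagates densities. Their eigenfunctions and singular functions describe stationary behaviour, mixing and coherent sets. To differentiate and optimize these objects, as in \cite{FKS}, one wants the operators to be differentiable in norm.

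The main result of Koltai, Lie and Plonka \cite[Theorem~4.5]{KLP} provides this for reflected diffusions on a compact set with $C^{1+\delta}$ boundary: $\gamma\mapsto\cP_t(\gamma)$ is Fr\'echet differentiable as a map into the bounded operators on $L^2$. Their proof has three stages. The first controls the Girsanov density by Kazamaki's criterion and by moment bounds for its exponential series. The second builds the transition kernel from a series of boundary potentials and proves a Gaussian upper bound for it. The third uses this bound to pass from expectations to functionals, kernels and operators.

We obtain the theorem from a single identity. We apply Girsanov's theorem relative to a drift $b^*$ that \emph{preserves Lebesgue measure}, instead of relative to $b$. If $X$ has drift $b^*$ and starts uniformly distributed, then $J_sf=f(X_s)$ is an isometry from $L^2$ of the state space into $L^2$ of the probability space, and
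\begin{equation}\label{eq:main}
 \cP_t(\gamma)=J_t^*\,S_t(b+\gamma-b^*)\,J_0 .
\end{equation}
Here $S_t(\beta)$ is multiplication by the Girsanov density of the drift change $\beta$. This density solves a linear equation whose coefficient is linear in $\beta$, so its Picard series is a power series in $\beta$. One application of the It\^o isometry thus replaces the first stage, conservation of mass replaces the second, and the third disappears.

\begin{example*}[Additive noise on the torus]
Let $X_s=X_0+W_s$ on $\R^d/\mathbb{Z}^d$, with $X_0$ uniformly distributed. Then $X_t$ is uniformly distributed by translation invariance, so \eqref{eq:main} holds with $b^*=0$, and the proof involves no partial differential equation.
\end{example*}

On a domain with boundary, $b^*$ is the drift that puts the generator in divergence form. To check that it preserves Lebesgue measure we quote the classical solvability and regularity of one Neumann problem, with smooth data and with coefficients that involve neither $b$ nor $\gamma$. Solvability of the Neumann problem is also the point from which the kernel estimate in \cite{KLP} starts.

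Several of our ingredients are well known. Girsanov weights for drift sensitivities appear in \cite{Fournie}, and estimating them in $L^2$ to obtain Fr\'echet derivatives is the idea of \cite{KLP}. The expansion of a stochastic exponential in iterated integrals is classical; see \cite[Chapter~IV]{RY}. Representing a semigroup with drift by a weight over a divergence-form diffusion is standard in the theory of Dirichlet forms \cite{LLZ,Fitz}. Our contribution is the observation that this choice of reference process makes kernel estimates unnecessary for norm differentiability. For linear response of stochastic systems in weaker topologies we refer to \cite{HM}. Closer to our subject, Wang \cite{Wang} differentiates the transition densities of a scalar reflected diffusion, and Del Sarto, Flandoli, Galatolo, Jain and Ni \cite{DFGJN} obtain a first-order expansion in $L^2$ for bounded drifts in the setting of the example above. Both works rest on estimates for the perturbed parabolic equation and its linearization, neither of which occurs here.

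We do not recover the intermediate statements of \cite[Lemmas~4.1 and~4.4]{KLP} about the kernel itself, and, like \cite{KLP}, we keep the diffusion matrix fixed.

Section~\ref{sec:prereq} describes the setting. Section~\ref{sec:path} expands the Girsanov density, and Section~\ref{sec:ops} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:spec} draws the spectral consequence. Appendix~\ref{app:inv} verifies the invariance of Lebesgue measure. Appendix~\ref{app:other}, which is not used elsewhere, concerns arbitrary directions of reflection.

\section{Prerequisites on reflected diffusions}\label{sec:prereq}

\paragraph{The equation.}
Fix $T>0$. Let $\X$ be the closure of a bounded open set $D\subset\R^d$ with $C^{1+\delta}$ boundary, $\delta>0$, and let $n$ be the inward unit normal. Let $\Lambda$ be Lebesgue measure on $\X$, normalized to have mass one, and let $(\cdot,\cdot)_\Lambda$ be the inner product of $L^2(\Lambda)$. We consider
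\begin{equation}\label{eq:sde}
 dX^\gamma_s=(b+\gamma)(s,X^\gamma_s)\,ds+\sigma(s,X^\gamma_s)\,dW_s+\nu(s,X^\gamma_s)\,d\ell_s,\qquad X^\gamma_s\in\X .
\end{equation}
Here $W$ is a $d$-dimensional Wiener process for a filtration $(\cF_s)$, and $\ell$ is a continuous, adapted, non-decreasing process that starts at $0$ and increases only when $X^\gamma_s\in\partial\X$. As in \cite{KLP}, the processes are regarded as given: for each initial distribution, \eqref{eq:sde} has a solution, and its law is unique. We write $a=\sigma\sigma^\top$.

\begin{assumption}\label{ass}
There are constants $\alpha\in(0,1)$ and $\lambda_\sigma<\infty$ with the following properties.
\begin{itemize}
\item[(A1)] The drift $b$ is bounded and measurable, and $\sigma\in C^{1+\alpha}([0,T]\times\X;\R^{d\times d})$ is invertible with $|\sigma^{-1}\xi|\le\lambda_\sigma|\xi|$ for all $\xi\in\R^d$.
\item[(A2)] The direction of reflection is $\nu=Kn$, where $K\in C^{1+\alpha}([0,T]\times\X;\R^{d\times d})$ has symmetric part $a$.
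\end{itemize}
\end{assumption}

\begin{remark}[Comparison of hypotheses]
Condition (A1) is weaker than the conditions $b\in C^{1+\alpha}$, $\sigma\in C^{2+\alpha}$ and uniform ellipticity in \cite[Section~4]{KLP}. The choice $K=a$ gives conormal reflection, the boundary condition used in the proof in \cite[Appendix~B]{KLP}; the reader may keep this case in mind throughout. Normal reflection in a smooth domain, mentioned at the end of \cite[Section~3]{KLP}, is covered by the standard device of adding an antisymmetric part. Extend $n$ to a $C^{1+\alpha}$ field on $\X$ and put $K=a+n(an)^\top-(an)n^\top$. Then $Kn=(n\cdot an)\,n$ on $\partial\X$, and the positive factor can be absorbed in $\ell$.
\end{remark}

\paragraph{Spaces of drifts.}
Let $B$ be the Banach space of bounded Borel maps $[0,T]\times\X\to\R^d$ with the supremum norm $\|\cdot\|$. The Banach space $V$ of \cite{KLP} consists of bounded fields that are uniformly Lipschitz in space, with a norm that controls both the supremum and the Lipschitz constant. Restriction to $\X$ maps $V$ linearly and boundedly into $B$, so differentiability on $B$ implies differentiability on $V$.

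We call a map $F$ from $B$ to a Banach space \emph{entire} if $F(\beta)=\sum_{k\ge0}A_k(\beta,\dots,\beta)$ with bounded $k$-linear maps $A_k$ such that $m(r)=\sum_k\|A_k\|r^k$ is finite for all $r>0$. Substituting $\beta+\eta$ and sorting the terms by their degree in $\eta$ gives a series of the same kind in $\eta$, with majorant $m(\|\beta\|+r)$. Hence translates of $F$ are entire, and $F$ is Fr\'echet differentiable with
\[
 \|F(\beta+\eta)-F(\beta)-DF(\beta)[\eta]\|\le\tfrac12\,m''(\|\beta\|+\|\eta\|)\,\|\eta\|^2 .
\]
The derivative $DF$ is again entire, so $F$ is of class $C^\infty$.

\paragraph{Change of drift.}
Let $X$ solve \eqref{eq:sde} with some drift $c$ in place of $b+\gamma$. For $\beta\in B$ put
\[
 M^\beta_s=\int_0^s(\sigma^{-1}\beta)(r,X_r)\cdot dW_r,\qquad
 Z^\beta_s=\exp\big(M^\beta_s-\tfrac12\langle M^\beta\rangle_s\big).
\]
The martingale $M^\beta$ is linear in $\beta$, and
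\begin{equation}\label{eq:Z}
 d\langle M^\beta\rangle_s\le\lambda_\sigma^2\|\beta\|^2\,ds,\qquad Z^\beta_s=1+\int_0^sZ^\beta_r\,dM^\beta_r .
\end{equation}
Since $\sigma^{-1}\beta$ is bounded, Girsanov's theorem \cite[Chapter~VIII]{RY} shows that $Z^\beta$ is a martingale and that $W^\beta=W-\int_0^{\cdot}(\sigma^{-1}\beta)(r,X_r)\,dr$ is a Wiener process on $[0,t]$ under $Z^\beta_t\Prob$. The conditions on $\ell$ are pathwise. Under $Z^\beta_t\Prob$, therefore, $X$ solves the equation with drift $c+\beta$ on $[0,t]$, with unchanged initial distribution.

\section{Fr\'echet differentiability of the Girsanov density}\label{sec:path}

We keep the process $X$ of the last paragraph and fix $t\in(0,T]$. Define
\[
 S_t(\beta):L^2(\cF_0)\to L^2(\Prob),\qquad S_t(\beta)\xi=\xi Z^\beta_t .
\]

\begin{theorem}\label{thm:S}
The operators $S_t(\beta)$ are bounded, and $\beta\mapsto S_t(\beta)$ is entire on $B$ with respect to the operator norm.
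\end{theorem}

\begin{proof}
We have $(Z^\beta)^2=Z^{2\beta}\exp\langle M^\beta\rangle$ and $\E[Z^{2\beta}_s\mid\cF_0]=1$. Hence
\begin{equation}\label{eq:L2}
 \E\big[(\xi Z^\beta_s)^2\big]\le\exp\big(\lambda_\sigma^2t\|\beta\|^2\big)\,\E[\xi^2],\qquad s\le t .
\end{equation}
For a continuous adapted process $Y$ put $(I_\beta Y)_s=\int_0^sY_r\,dM^\beta_r$. The It\^o isometry gives $\E[(I_\beta Y)_s^2]\le\lambda_\sigma^2\|\beta\|^2\int_0^s\E[Y_r^2]\,dr$, and by iteration
\begin{equation}\label{eq:iter}
 \E\big[(I_{\beta_1}\cdots I_{\beta_k}Y)_t^2\big]\le\frac{(\lambda_\sigma^2t)^k}{k!}\,\|\beta_1\|^2\cdots\|\beta_k\|^2\,\sup_{s\le t}\E[Y_s^2].
\end{equation}
Regard $\xi$ as a constant process and define $A_k(\beta_1,\dots,\beta_k)\xi=(I_{\beta_1}\cdots I_{\beta_k}\xi)_t$. This map is $k$-linear, and $\|A_k\|\le(\lambda_\sigma\sqrt t)^k/\sqrt{k!}$ by \eqref{eq:iter}. Iterating the equation in \eqref{eq:Z} gives
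\[
 \xi Z^\beta_t=\sum_{k<N}A_k(\beta,\dots,\beta)\xi+\big(I_\beta^N(\xi Z^\beta)\big)_t .
\]
By \eqref{eq:L2} and \eqref{eq:iter}, the last term tends to zero in $L^2(\Prob)$ as $N\to\infty$.
\end{proof}

Since limits in $L^2$ agree with almost sure limits, the derivative can be computed by differentiating $z\mapsto Z_t^{\beta+z\eta}$ pathwise:
\begin{equation}\label{eq:DS}
 DS_t(\beta)[\eta]\,\xi=\xi Z^\beta_t\big(M^\eta_t-\langle M^\beta,M^\eta\rangle_t\big)
 =\xi Z^\beta_t\int_0^t(\sigma^{-1}\eta)(s,X_s)\cdot dW^\beta_s .
\end{equation}

\begin{remark}[Expected path functionals]
Take $X=X^0$, started at a point, and a path functional $g$ with $g(X^0)\in L^2(\Prob)$. Then $\E[g(X^\gamma)]=\E[g(X^0)\,S_T(\gamma)1]$ is entire in $\gamma$, and its derivative at $0$ is $\eta\mapsto\E[g(X^0)M^\eta_T]$. Only uniqueness in law and the bound on $\sigma^{-1}$ were used, so this also holds on $\R^d$ without reflection. This recovers \cite[Theorem~3.1]{KLP}, where the stochastic integral is to be read against the martingale part of $X^0$.
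\end{remark}

\section{Fr\'echet differentiability of the transfer operators}\label{sec:ops}

If $X^\gamma$ is started with $X^\gamma_0\sim\Lambda$, the transfer operators are characterized by
\begin{equation}\label{eq:def}
 (\cP_t(\gamma)f,g)_\Lambda=(f,\cU_t(\gamma)g)_\Lambda=\E\big[f(X^\gamma_0)\,g(X^\gamma_t)\big].
\end{equation}
That this defines bounded operators on $L^2(\Lambda)$ will be part of the conclusion. We choose the reference drift $b^*\in B$ with components $b^*_j=\frac12\sum_i\partial_iK_{ji}$. Its generator is
\[
 \cL u=\tfrac12\,a:\nabla^2u+b^*\cdot\nabla u=\tfrac12\operatorname{div}(K^\top\nabla u),
\]
and the boundary condition $\nu\cdot\nabla u=0$ says that the flux $K^\top\nabla u$ is tangent to $\partial\X$. The backward equation therefore conserves $\int u\,d\Lambda$. This is the reason for the following lemma, which is proved in Appendix~\ref{app:inv}.

\begin{lem}\label{lem:inv}
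If $X$ solves \eqref{eq:sde} with drift $b^*$ and $X_0\sim\Lambda$, then $X_t\sim\Lambda$.
\end{lem}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $t\in(0,T]$. Then $\cP_t$ and $\cU_t$ are entire maps from $B$ to the space $\bm L(L^2(\Lambda),L^2(\Lambda))$ of bounded operators. In particular, they are continuously Fr\'echet differentiable at every point of $B$, and of $V$.
\end{theorem}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:inv}; such a process is obtained from $X^0$ by a change of drift. By the lemma, $J_0f=f(X_0)$ and $J_tg=g(X_t)$ define isometries from $L^2(\Lambda)$ into $L^2(\cF_0)$ and $L^2(\Prob)$, respectively. Put $\beta=b+\gamma-b^*$. For non-negative $f,g\in L^2(\Lambda)$, Girsanov's theorem gives
\[
 \E\big[f(X^\gamma_0)\,g(X^\gamma_t)\big]=\E\big[f(X_0)\,Z^\beta_t\,g(X_t)\big]=\big(J_t^*S_t(\beta)J_0f,\,g\big)_\Lambda .
\]
The right-hand side is finite, so the identity extends by linearity to all $f,g\in L^2(\Lambda)$. Comparing with \eqref{eq:def}, we find
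\[
 \cP_t(\gamma)=J_t^*\,S_t(b+\gamma-b^*)\,J_0 .
\]
The outer factors do not depend on $\gamma$, and the middle factor is entire by Theorem~\ref{thm:S}. Thus $\cP_t$ is entire. So is $\cU_t$, because taking adjoints is a linear isometry.
\end{proof}

\begin{remark}[The derivative]
By \eqref{eq:L2}, we have $\|\cP_t(\gamma)\|\le\exp(\frac12\lambda_\sigma^2t\|b+\gamma-b^*\|^2)$. Under $Z_t^\beta\Prob$, the pair $(X,W^\beta)$ is a realization of $(X^\gamma,W)$ with $X_0^\gamma\sim\Lambda$, and \eqref{eq:DS} becomes
\[
 \big(D\cP_t(\gamma)[\eta]f,\,g\big)_\Lambda=\E\Big[f(X^\gamma_0)\,g(X^\gamma_t)\int_0^t(\sigma^{-1}\eta)(s,X^\gamma_s)\cdot dW_s\Big].
\]
\end{remark}

\section{Differentiability of simple eigenvalues}\label{sec:spec}

The spectral statement \cite[Theorem~5.1]{KLP} now follows from the usual argument with Riesz projections \cite[Chapters~III and~IV]{Kato}. We complexify $L^2(\Lambda)$.

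\begin{theorem}
Let $\lambda^0$ be an isolated, algebraically simple eigenvalue of $\cP_t(0)$ with eigenfunction $f^0$. For $\gamma$ near $0$ in $B$, the operator $\cP_t(\gamma)$ has a simple isolated eigenvalue $\lambda^\gamma$ with an eigenfunction $f^\gamma$, such that $\gamma\mapsto(\lambda^\gamma,f^\gamma)$ is of class $C^\infty$ and equals $(\lambda^0,f^0)$ at $0$.
\end{theorem}

\begin{proof}
Integrate over a small circle around $\lambda^0$ to define $\Pi(\gamma)=\frac1{2\pi i}\oint(z-\cP_t(\gamma))^{-1}dz$. By Theorem~\ref{thm:main}, this spectral projection is defined and smooth for small $\gamma$. It has rank one, since projections at distance less than one have the same rank. Take $f^\gamma=\Pi(\gamma)f^0$ and $\lambda^\gamma=(\cP_t(\gamma)f^\gamma,f^0)_\Lambda/(f^\gamma,f^0)_\Lambda$.
\end{proof}

The same proof applies to $\cU_t$, $\cU_t\cP_t$ and $\cP_t\cU_t$, and so to simple, isolated, positive singular values and their singular functions.

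\appendix

\section{Invariance of Lebesgue measure}\label{app:inv}

Fix $0<\theta<\min(\alpha,\delta)$. We quote two classical facts about the uniformly elliptic operator $\cL$.

\begin{itemize}
\item[(P1)] \emph{Solvability of the Neumann problem.} For $h\in C_c^\infty(D)$ there is a function $u$ in the parabolic H\"older space $C^{(1+\theta)/2,\,1+\theta}([0,t]\times\X)$ such that $u(t,\cdot)=h$ and
\begin{equation}\label{eq:weak}
 \int_0^t\!\int_\X\big(u\,\partial_s\varphi+\tfrac12K^\top\nabla u\cdot\nabla\varphi\big)\,d\Lambda\,ds=0
 \qquad\text{for all }\varphi\in C^1_c((0,t)\times\R^d).
\end{equation}
This goes back to \cite{Lieberman}. In this form it is the second-order scalar case of \cite[Theorem~2.4]{DZ}, applied to $u(t-s,\cdot)-h$.

\item[(P2)] \emph{Interior Schauder estimate.} Let $v$ be a bounded weak solution of $(\partial_s+\cL)v=F$ in $Q=[s,s+r^2)\times B_r(y)\subset[0,t)\times D$, with $F\in C^{\theta/2,\theta}(Q)$. Then $v\in C^{1,2}(Q)$ and
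\[
 |\nabla^2v(s,y)|\le C\big(r^{-2}\sup\nolimits_Q|v|+\|F\|_{C^{\theta/2,\theta}(Q)}\big),
\]
with $C$ independent of $Q$, $v$ and $F$; see \cite[Sections~III.12 and~IV.10]{LSU}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Take $h$ and $u$ as in (P1). Test functions in \eqref{eq:weak} that depend only on time on $\X$ show that
\begin{equation}\label{eq:mass}
 \int u(0,\cdot)\,d\Lambda=\int h\,d\Lambda .
\end{equation}
By (P2), $(\partial_s+\cL)u=0$ holds classically in $[0,t)\times D$. Since $\nabla u$ is continuous up to the boundary, test functions concentrating at $\partial\X$ show that $\nu\cdot\nabla u=n\cdot K^\top\nabla u=0$ there. We claim that It\^o's formula holds in the form
\begin{equation}\label{eq:ito}
 u(\tau,X_\tau)=u(0,X_0)+\int_0^\tau(\sigma^\top\nabla u)(s,X_s)\cdot dW_s,\qquad \tau<t .
\end{equation}
The integrand is bounded. Taking expectations, letting $\tau\uparrow t$ and using \eqref{eq:mass} then gives $\E[h(X_t)]=\int h\,d\Lambda$. So the law of $X_t$ agrees with $\Lambda$ on $D$, and hence everywhere, because $\Lambda(D)=1$.

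The claim needs an argument only because $\nabla^2u$ may be unbounded near a $C^{1+\delta}$ boundary. We therefore evaluate $u$ slightly inside the domain. Choose a smooth vector field $\zeta$ on $\R^d$ with $\zeta\cdot n>0$ on $\partial\X$, and write $y=x+\eps\zeta(x)$. There is $c>0$ such that $B_{c\eps}(y)\subset D$ for all $x\in\X$ and all small $\eps>0$. To see this, write $D=\{\psi>0\}$ with $\psi\in C^1$ and $\nabla\psi\ne0$ on $\partial\X$, and note that $\psi(y)=\psi(x)+\eps\,\zeta\cdot\nabla\psi(x)+o(\eps)$ is bounded below by a positive multiple of $\eps$.

For $s\le\tau$, apply (P2) with $r=c\eps$ to
\[
 v(s',y')=u(s',y')-u(s,y)-\nabla u(s,y)\cdot(y'-y).
\]
Here $\sup_Q|v|=O(\eps^{1+\theta})$ by (P1), and $F=-b^*\cdot\nabla u(s,y)$ has bounded H\"older norm. Hence $\nabla^2u(s,y)=O(\eps^{\theta-1})$.

The function $u_\eps(s,x)=u(s,x+\eps\zeta(x))$ is of class $C^{1,2}$ for $s\in[0,\tau]$ and $x$ in a neighbourhood of $\X$. With $G=\partial y/\partial x=\mathrm{Id}+O(\eps)$, the chain rule and the equation for $u$ at $(s,y)$ give
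\begin{align*}
 (\partial_s+\cL)u_\eps(s,x)&=\tfrac12\big(Ga(s,x)G^\top-a(s,y)\big):\nabla^2u(s,y)\\
 &\quad+\big(b^*(s,x)-b^*(s,y)+\eps\,\cL\zeta(s,x)\big)\cdot\nabla u(s,y)=O(\eps^\theta),
\end{align*}
uniformly on $[0,\tau]\times\X$. Moreover, $u_\eps\to u$ and $\nabla u_\eps\to\nabla u$ uniformly, so $\nu\cdot\nabla u_\eps\to0$ uniformly on the boundary. In It\^o's formula for $u_\eps(\tau,X_\tau)$, the integrals with respect to $ds$ and $d\ell_s$ therefore tend to zero almost surely, and the stochastic integral converges in $L^2(\Prob)$. The limit is \eqref{eq:ito}.
\end{proof}

\section{Other directions of reflection}\label{app:other}

Condition (A2) can fail for reflection that is not conormal, for instance for normal reflection with anisotropic noise at a boundary that is only $C^{1+\delta}$. The kernel estimate in \cite{KLP} does not treat this boundary condition, and we do not prove that the operators are then bounded on $L^2(\Lambda)$. The differentiability assertion, however, holds for every direction of reflection as soon as the map in question is defined.

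\begin{proposition}
Assume only (A1). If $\cP_t(\gamma)$ is a bounded operator on $L^2(\Lambda)$ for each $\gamma\in V$, then $\cP_t$ is Fr\'echet differentiable on $V$.
\end{proposition}

\begin{proof}
After absorbing the base point in $b$, it suffices to differentiate at $0$. Take $X=X^0$ with $X_0\sim\Lambda$. For a random variable $Y$, let $N(Y)$ be the supremum of $\E|Yf(X_0)g(X_t)|$ over $f,g$ in the unit ball of $L^2(\Lambda)$. It bounds the norm of the operator with bilinear form $\E[Yf(X_0)g(X_t)]$. For $Y=Z_t^\gamma$ this operator is $\cP_t(\gamma)$, and $N(Z^\gamma_t)=\|\cP_t(\gamma)\|$ by positivity.

By \eqref{eq:Z}, $\cosh M^\gamma_t\le C_\gamma(Z^\gamma_t+Z^{-\gamma}_t)$, so $p(\gamma)=N(\cosh M^\gamma_t)$ is finite. It is also even, convex, and lower semicontinuous by Fatou's lemma. The closed, convex, symmetric sets $\{p\le k\}$, $k\in\mathbb N$, cover $V$, so by Baire's theorem one of them contains a ball $\{\|\eta\|_V\le\rho\}$. For $\|\eta\|_V=\rho$ and $|z|\le\frac12$ we have $|M^\eta_t|\le\cosh M^\eta_t$ and, by Taylor's formula in $z$,
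\[
 |Z^{z\eta}_t-1-zM^\eta_t|\le Cz^2\big(1+|M^\eta_t|^2\big)e^{|M^\eta_t|/2}\le C'z^2\cosh M^\eta_t ,
\]
with deterministic constants independent of $\eta$. Applying $N$ gives $N(M^\gamma_t)=O(\|\gamma\|_V)$ and $N(Z^\gamma_t-1-M^\gamma_t)=O(\|\gamma\|_V^2)$ as $\gamma\to0$. Thus the operator associated with $M^\gamma_t$ is the Fr\'echet derivative at $0$ in the direction $\gamma$.
\end{proof}

\end{document}
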